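\documentclass[a4paper,fleqn]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,a4wide,amsmath,amsthm,amssymb,mathrsfs,enumerate,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\RR{\mathbb{R}}
\def\NN{\mathbb{N}}
\def\dd{\,\mathrm{d}}
\def\ee{\mathrm{e}}
\def\Id{\mathrm{I}}
\def\LLL{\mathscr{L}}
\def\semis{\mathscr{P}}
\def\BC{\mathrm{C}_{\mathrm{b}}}
\def\CT{\mathcal{C}}
\def\XX{\mathfrak{X}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}
\newenvironment{abc}{\begin{enumerate}[{\rm (a)}]}{\end{enumerate}}
\newenvironment{iiv}{\begin{enumerate}[{\rm (i)}]}{\end{enumerate}}

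\begin{document}

\title[Desch--Schappacher perturbations beyond smallness]{Desch--Schappacher
Perturbations of Bi-Continuous Semigroups beyond the Smallness Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Desch--Schappacher theorem for bi-continuous semigroups requires a Volterra
operator to be a strict contraction. We show that smallness is needed only
modulo certain seminorms, so that the norm of the Volterra operator may be
arbitrarily large. We also determine the spaces on which no smallness is needed
at all. For $C_0$-semigroups these are exactly the Banach spaces without a
complemented copy of $c_0$. On the space of bounded continuous functions over a
Polish space, it suffices to have smallness for inputs that vanish on a compact
set. For positive perturbations over a locally compact space the resulting
bound is the exact threshold for generation under arbitrary feedback.
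\end{abstract}
\maketitle

\section*{Introduction}
\noindent A change of boundary conditions alters the domain of a semigroup
generator $A$. Following Desch and Schappacher \cite{DS}, one encodes such a
change by an operator $B$ from the state space $X$ into the extrapolation space
$X_{-1}$, and asks whether the part of $A_{-1}+B$ in $X$ is again a generator.
The classical answer, see \cite[Sect.~III.3a]{EN}, imposes two conditions on the
Volterra operator
\[
(Vf)(t)=\int_0^tT_{-1}(t-r)Bf(r)\dd r .
\]
It has to preserve continuous $X$-valued functions, and its norm has to be less
than one. Jacob, Wegner and Wintermayr \cite{JWW} proved a version on locally
convex spaces, and Kruse and Schwenninger \cite{KS} studied the first condition
in that setting. Positive perturbations on $\mathrm{AM}$-spaces were treated by
B\'atkai, Jacob, Voigt and Wintermayr \cite{BJVW}.

\medskip\noindent Transition semigroups and implemented semigroups are usually
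not strongly continuous for the norm, but they are bi-continuous in the sense of
K\"uhnemund \cite{Ku}. Our starting point is the following result of Budde and
Farkas \cite[Thm.~2.1]{BFDS}. The notation is explained in
Section~\ref{sec:pre}.

\begin{theorem*}
Let $A$ generate a $\tau$-bi-continuous semigroup on $X$, and let
$B\in\LLL(X,X_{-1})$ be $\tau$-$\tau_{-1}$-continuous. Assume that for some
$t_0>0$ the Volterra operator $V_B$ maps $\XX_{t_0}$ into itself and that
$\|V_B\|<1$. Then $(A_{-1}+B)_{|X}$ generates a $\tau$-bi-continuous semigroup.
\end{theorem*}

\noindent Budde's variant for positive operators \cite[Thm.~3.3]{Bu} also has a
smallness hypothesis, namely $\|R(\lambda,A_{-1})B\|<1$. For $C_0$-semigroups,
smallness has recently been removed in two situations. Preu{\ss}ler and
Schwenninger \cite[Thm.~4.8]{PS} did so when $X$ is reflexive or has nontrivial
type. Arora, Preu{\ss}ler and Schwenninger \cite{APS} did so on every Banach
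space when $B$ is admissible for all $\mathrm{L}^\infty$-inputs. The literal
analogue of the latter result for bi-continuous semigroups is false, see
Remark~\ref{rem:sharp}.

\medskip\noindent We replace the condition $\|V_B\|<1$ by an inequality
\[
\|(V^kf)(t_0)\|\leq\theta\|f\|_\infty+\sup_{r\in[0,t_0]}q(f(r)),\qquad\theta<1,
\]
in which $k\in\NN$ is arbitrary and the seminorm $q$ is subject only to
qualitative hypotheses. The resulting Theorem~\ref{thm:main} contains the theorem
above, which is the case $k=1$, $q=0$. It also contains the two generation
results from \cite{PS,APS}, for which $\theta=0$ and $q$ is a multiple of the
norm. Two converse statements accompany it.
\begin{abc}
\item The condition $\|V_B\|<1$ can be deleted for all semigroups and all
perturbations on $X$ if and only if $X$ contains neither $c_0$ nor $\ell^\infty$
as a complemented subspace, in a sense that respects $\tau$
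(Theorem~\ref{thm:spaces}). For $C_0$-semigroups this identifies the optimal
class of spaces in \cite[Thm.~4.8]{PS}.
\item For \emph{every} positive semigroup and positive $B$ on $\BC(\Omega)$, with
$\Omega$ locally compact and Polish, we compute the supremum of those $c$ for
which $(A_{-1}+BL)_{|X}$ is a generator for all bi-continuous $L$ with
$\|L\|\leq c$ (Theorem~\ref{thm:pos}).
\end{abc}

\medskip\noindent Several of our tools are borrowed. The inequality above is
modelled on the Doeblin--Fortet, or Lasota--Yorke, inequality for transfer
operators, see Hennion \cite{He}. Building a copy of $c_0$ from inputs with
disjoint supports is the idea behind Baillon's theorem \cite{Ba,EG}. Related
criteria, in terms of weak compactness and of complemented copies of $\ell^1$,
are given in \cite{PS}. That discontinuous inputs allow one to exploit the
geometry of $\ell^\infty$ or $\mathrm{L}^\infty$ is a theme of \cite{JSW,APS}.
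The new step is to run these arguments for one seminorm at a time, since for the
norm their conclusion fails, and then to recover a spectral radius bound by
iteration.

\medskip\noindent Section~\ref{sec:pre} collects the notation, and the main
theorem is proved in Section~\ref{sec:main}. In Section~\ref{sec:adm} we discuss
its qualitative hypothesis and characterize the spaces on which this hypothesis
alone suffices. Sections~\ref{sec:Cb} and~\ref{sec:LE} treat the spaces
$\BC(\Omega)$ and $\LLL(E)$.

\section{Preliminaries}\label{sec:pre}
\subsection{Bi-continuous semigroups}
We work with triples $(X,\|\cdot\|,\tau)$ of the following kind.

\begin{assumption}\label{ass}
$X\neq\{0\}$ is a real or complex Banach space, and $\tau$ is a locally convex
Hausdorff topology on $X$ that is coarser than the norm topology. Norm-bounded
$\tau$-Cauchy sequences are $\tau$-convergent, and $(X,\tau)'$ is norming.
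\end{assumption}

We fix a directed family $\semis$ of seminorms that generates $\tau$ and satisfies
$\|x\|=\sup_{p\in\semis}p(x)$. A sequence \emph{bi-converges} if it is norm
bounded and $\tau$-convergent, and it is \emph{bi-null} if in addition its limit
is $0$. A family of linear operators between two triples is
\emph{bi-equicontinuous} if it is norm bounded and the images of each bi-null
sequence tend to $0$ in the locally convex topology, uniformly over the family.
A single operator with this property is \emph{bi-continuous}. Products and norm
limits of bi-continuous operators are bi-continuous. A seminorm is
\emph{bi-continuous} if it tends to $0$ along bi-null sequences; it is then norm
continuous. Integrals of norm-bounded, piecewise $\tau$-continuous functions are
$\tau$-Riemann integrals. They commute with bi-continuous operators.

A \emph{bi-continuous semigroup} is a semigroup $(T(t))_{t\geq0}$ in $\LLL(X)$
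with $\tau$-continuous orbits which is bi-equicontinuous on bounded intervals.
Its growth bound is denoted by $\omega_0(T)$. Its generator is given by
$Ax=\tau\text{-}\lim_{h\to0}h^{-1}(T(h)x-x)$, on those $x$ for which the limit
exists and the quotients are norm bounded for $h\leq1$. We recall from \cite{Ku}
that every $\lambda>\omega_0(T)$ belongs to $\rho(A)$, and that $R(\lambda,A)$ is
bi-continuous and is the Laplace transform of the semigroup. In particular,
$\lambda R(\lambda,A)x\to x$ in $\tau$ as $\lambda\to\infty$. If $\tau$ is the
norm topology, bi-continuous semigroups are just $C_0$-semigroups.

\subsection{Extrapolation spaces}
Fix $\mu>\omega_0(T)$. By \cite{BFext}, $X$ is contained in a triple
$(X_{-1},\|\cdot\|_{-1},\tau_{-1})$ to which the semigroup extends as a
bi-continuous semigroup $(T_{-1}(t))_{t\geq0}$, whose generator $A_{-1}$ has
domain $X$. The operator $R:=R(\mu,A_{-1}):X_{-1}\to X$ is an isomorphism for
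the norms and for the locally convex topologies, and it intertwines the two
semigroups. The inclusion $X\subseteq X_{-1}$ is bi-continuous. For
$y\in X_{-1}$ put
\[
N(t)y:=\int_0^tT_{-1}(s)y\dd s=Ry-T(t)Ry+\mu\int_0^tT(s)Ry\dd s .
\]
The last expression shows that the operators $N(t):X_{-1}\to X$ are
bi-equicontinuous on bounded intervals and that $N(\cdot)y$ is
$\tau$-continuous. We write $M_h:=h^{-1}N(h)$. As operators on $X$, the means
$M_h$, $0<h\leq1$, are bi-equicontinuous, and $M_hx$ bi-converges to $x$ as
$h\to0$.

\subsection{The Volterra operator}
Let $\CT_t$ be the Banach space of norm-bounded, $\tau$-continuous functions
$[0,t]\to X$ with the supremum norm. Let $\XX_t$ be the space of
bi-equicontinuous families $F:[0,t]\to\LLL(X)$ such that $F(\cdot)x\in\CT_t$ for
all $x$. It is a Banach space for the supremum norm \cite[Lemma~3.2]{Fa}. Given
a bi-continuous operator $B:X\to X_{-1}$, we set
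\[
(Vf)(s):=\int_0^sT_{-1}(s-r)Bf(r)\dd r,\qquad \Phi_tf:=(Vf)(t),\qquad
(V_BF)(\cdot)x:=V(F(\cdot)x)
\]
for $f\in\CT_t$ and $F\in\XX_t$. The integrand is bounded and jointly
$\tau_{-1}$-continuous in $(s,r)$, and a priori the integral lies only in
$X_{-1}$. Splitting it gives
\begin{equation}\label{eq:split}
(Vf)(s+s')=T_{-1}(s')(Vf)(s)+\bigl(V[f(s+\cdot)]\bigr)(s').
\end{equation}

\begin{definition}
A bi-continuous operator $B:X\to X_{-1}$ is \emph{preadmissible} on $[0,t_0]$ if
$V_B$ maps $\XX_{t_0}$ into itself. It has the \emph{endpoint property} if
$\Phi_{t_0}f\in X$ for every norm-bounded, $\tau$-continuous function
$f:[0,t_0)\to X$. Here the integral is an improper one, which converges for
$\|\cdot\|_{-1}$.
\end{definition}

Preadmissibility is the admissibility of \cite{BFDS} with the norm condition
deleted and with a weaker continuity requirement on $B$. The endpoint property
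asks only that inputs with a single discontinuity be allowed.

\begin{lemma}\label{lem:norms}
Let $B$ be preadmissible on $[0,t_0]$ and let $0<t\leq t_0$. Then $V$ defines a
bounded operator $V_t$ on $\CT_t$, the operator $V_B$ is bounded on $\XX_t$, and
$\|V_B^n\|_{\LLL(\XX_t)}=\|V_t^n\|$ for all $n\in\NN$.
\end{lemma}

\begin{proof}
Extending functions constantly beyond $t$, we see that $V_B\XX_t\subseteq\XX_t$.
For $f\in\CT_t$ and $\varphi\in(X,\tau)'$ the family $F(r)x:=\varphi(x)f(r)$
belongs to $\XX_t$, and $(V_BF)(\cdot)x=\varphi(x)Vf$. Hence $Vf\in\CT_t$. Each
map $f\mapsto(Vf)(s)$ is bounded into $X_{-1}$, so $V_t$ is bounded by the closed
graph theorem. The inequality $\|V_B^n\|\leq\|V_t^n\|$ is clear. The reverse one
follows from $(V_B^nF)(\cdot)x=\varphi(x)V^nf$, because $(X,\tau)'$ is norming.
\end{proof}

If $t\leq t_0$ and $f\in\CT_t$ satisfies $f(0)=0$, we define the delayed function
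$f^\sharp\in\CT_{t_0}$ by $f^\sharp(r):=f(\max\{0,r-t_0+t\})$. For preadmissible
$B$, formula \eqref{eq:split} gives
\begin{equation}\label{eq:delay}
V(f^\sharp)=(Vf)^\sharp .
\end{equation}

\subsection{Sequence spaces}
On $c_0$ we always take the norm topology as $\tau$, and on $\ell^\infty$ the
topology of pointwise convergence. The unit vectors are denoted by $e_n$.

\begin{definition}
A space $Z\in\{c_0,\ell^\infty\}$ is \emph{bi-complemented} in $X$ if there are
bi-continuous operators $J:Z\to X$ and $P:X\to Z$ with $PJ=\Id$.
\end{definition}

We use two classical results. \emph{Phillips' theorem} states that there is no
bounded projection from $\ell^\infty$ onto $c_0$ \cite[Thm.~2.5.5]{AK}.
\emph{Rosenthal's lemma} \cite[Lemma~I.4.1]{DU} states that, if
$\sup_n\sum_m|a_{nm}|<\infty$ and $\varepsilon>0$, then there is an infinite set
$I\subseteq\NN$ such that $\sum_{m\in I\setminus\{n\}}|a_{nm}|\leq\varepsilon$
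for all $n\in I$.

\section{A perturbation result with smallness modulo seminorms}\label{sec:main}

We call a norm-continuous seminorm $q$ on $X$ \emph{lower semicontinuous} if
$q(x)\leq\liminf_nq(x_n)$ whenever $(x_n)$ bi-converges to $x$. The norm and all
bi-continuous seminorms have this property. A lower semicontinuous seminorm is
\emph{$c_0$-singular} if it is not equivalent to the norm on any subspace of $X$
isomorphic to $c_0$. An example is $q(x)=\|Cx\|$, where $C$ is a bi-continuous
operator into another triple $U$, and either $C$ is weakly compact or $U$
contains no copy of $c_0$.

\begin{theorem}\label{thm:main}
Let $(A,D(A))$ generate a bi-continuous semigroup $(T(t))_{t\geq0}$ on $X$, and
let $B$ be preadmissible on $[0,t_0]$. Suppose that there are $k\in\NN$,
$\theta\in[0,1)$, a $c_0$-singular seminorm $q_1$ and a bi-continuous seminorm
$q_2$ such that
\begin{equation}\label{eq:LY}
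\|(V^kf)(t_0)\|\leq\theta\|f\|_\infty+\sup_{r\in[0,t_0]}(q_1+q_2)(f(r))
\end{equation}
for all $f\in\CT_{t_0}$ with $f(0)=0$. If $q_2\neq0$, suppose also that $B$ has
the endpoint property or that $c_0$ is not bi-complemented in $X$.

Then the spectral radii satisfy $\limsup_{t\to0}r(V_t)\leq\theta^{1/k}$, and the
operator $(A_{-1}+B)_{|X}$ with domain $\{x\in X:A_{-1}x+Bx\in X\}$ generates a
bi-continuous semigroup $(S(t))_{t\geq0}$. This semigroup satisfies
\begin{equation}\label{eq:vop}
S(t)x=T(t)x+\int_0^tT_{-1}(t-r)BS(r)x\dd r,\qquad t\geq0,\ x\in X,
\end{equation}
and $S=\sum_{n\geq0}V_B^nT$ in the norm of $\XX_t$ for small $t>0$.
\end{theorem}

The proof occupies the next three subsections.

\subsection{From the Volterra equation to the semigroup}
The first step is a variant of the arguments in \cite[Sect.~III.3a]{EN} and
\cite{BFDS}.

\begin{proposition}\label{prop:gen}
Let $B$ be preadmissible on $[0,t_0]$, and let $r(V_t)<1$ for some $t\leq t_0$.
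Then $(A_{-1}+B)_{|X}$ generates a bi-continuous semigroup which satisfies
\eqref{eq:vop} and equals $\sum_{n\geq0}V_B^nT$ on $[0,t]$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:norms} the series $S_0:=\sum_{n\geq0}V_B^nT$ converges in
$\XX_t$. Call a locally norm-bounded, $\tau$-continuous function $u$ a
\emph{solution} with initial value $x$ if $u=T(\cdot)x+Vu$. Since $\Id-V_t$ is
injective, $S_0(\cdot)x$ is the only solution on $[0,t]$. By \eqref{eq:split}, a
function $u$ that is a solution on $[0,s]$ is a solution on $[0,s+s']$ if and
only if $u(s+\cdot)$ is a solution on $[0,s']$ with initial value $u(s)$. Hence
for each $x$ there is exactly one solution $S(\cdot)x$ on $[0,\infty)$, namely
\[
S(nt+r)x=S_0(r)S_0(t)^nx,\qquad n\geq0,\ r\in[0,t].
\]
Uniqueness yields the semigroup law. The formula shows that $S$ is exponentially
bounded and locally bi-equicontinuous. So $S$ is a bi-continuous semigroup
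satisfying \eqref{eq:vop}.

Let $G$ be its generator and put $C:=(A_{-1}+B)_{|X}$. For $x\in D(G)$ we have
\[
\frac{S(h)x-x}{h}=\frac{T_{-1}(h)x-x}{h}+\frac1h\int_0^hT_{-1}(h-r)BS(r)x\dd r .
\]
Taking $\tau_{-1}$-limits as $h\to0$ gives $Gx=A_{-1}x+Bx$. Thus $G\subseteq C$.
Let $\lambda>\omega_0(S)$ and suppose that $Cx=\lambda x$. Then
$Bx=(\lambda-A_{-1})x$, so that
\[
\int_0^sT_{-1}(s-r)B\ee^{\lambda r}x\dd r=\ee^{\lambda s}x-T(s)x .
\]
Therefore $s\mapsto\ee^{\lambda s}x$ is a solution. This means
$S(s)x=\ee^{\lambda s}x$, which forces $x=0$. So $\lambda-C$ is an injective
extension of the surjective operator $\lambda-G$, and $C=G$.
\end{proof}

\subsection{Negligible seminorms}
In this subsection $B$ is preadmissible on $[0,t_0]$. For a norm-continuous
seminorm $q$ and $0<t\leq t_0$ put
\[
\nu_q(t):=\sup\{q(\Phi_sf):\ 0<s\leq t,\ f\in\CT_s,\ \|f\|_\infty\leq1\}.
\]
We say that $q$ is \emph{negligible} if $\nu_q(t)\to0$ as $t\to0$. Sums of
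negligible seminorms are negligible. The norm is negligible precisely when
$\|V_t\|\to0$.

\begin{lemma}\label{lem:humps}
Let $q$ be lower semicontinuous and not negligible. Then there are $\delta>0$,
numbers $0<a_1<b_1<a_2<b_2<\dots$ tending to $t_0$, and functions
$g_n\in\CT_{t_0}$ supported in $[a_n,b_n]$ with $\|g_n\|_\infty\leq1$, such that
the vectors $x_n:=\Phi_{t_0}g_n$ satisfy
\begin{equation}\label{eq:humps}
q(x_n)>\delta,\qquad\|x_n\|_{-1}\to0,\qquad
\Bigl\|\sum_{n=1}^m\alpha_nx_n\Bigr\|\leq\|V_{t_0}\|\max_{n\leq m}|\alpha_n|
\end{equation}
for all $m\in\NN$ and all scalars $\alpha_n$.
\end{lemma}

\begin{proof}
Since $\nu_q$ is increasing, there is $\delta>0$ with $\nu_q(t)>\delta$ for all
$t$. Given $\varepsilon\in(0,t_0)$, choose $s\leq\varepsilon$ and $f\in\CT_s$
with $\|f\|_\infty\leq1$ and $q(\Phi_sf)>\delta$. The function
\[
w(r):=T(s-r)(Vf)(r)=\int_0^rT_{-1}(s-\sigma)Bf(\sigma)\dd\sigma
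\]
belongs to $\CT_s$, because $Vf\in\CT_s$ and the semigroup is locally
bi-equicontinuous. Moreover, $w(0)=0$ and $w(s)=\Phi_sf$. For large $j$ let
$\chi_j$ be the continuous function that vanishes outside $[\frac1j,s-\frac1j]$,
equals $1$ on $[\frac2j,s-\frac2j]$, and is affine on the two remaining
intervals. Integration by parts in $(X_{-1},\tau_{-1})$ gives
\[
\Phi_s(\chi_jf)=j\int_{s-2/j}^{s-1/j}w(r)\dd r-j\int_{1/j}^{2/j}w(r)\dd r .
\]
The right-hand side bi-converges in $X$ to $w(s)-w(0)=\Phi_sf$. By lower
semicontinuity, $q(\Phi_s(\chi_jf))>\delta$ for some $j$. The function
$g:=(\chi_jf)^\sharp$ is supported in a compact subinterval of
$(t_0-\varepsilon,t_0)$, and $q(\Phi_{t_0}g)>\delta$ by \eqref{eq:delay}.

We obtain the $g_n$ by repeating this with decreasing $\varepsilon$. The second
property in \eqref{eq:humps} holds because $\|x_n\|_{-1}$ is at most a constant
times $b_n-a_n$. The third holds because the supports are disjoint.
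\end{proof}

The conclusion of the lemma is inherited by subsequences. For every bounded
sequence $(\varphi_n)$ in $X'$ it implies
$\sup_n\sum_m|\varphi_n(x_m)|<\infty$, so Rosenthal's lemma applies to the matrix
$(\varphi_n(x_m))$. In part (b) below we adapt the known criterion for a copy of
$c_0$ to be complemented \cite[Thm.~1.1.2]{CM}. The semigroup supplies the
weak$^*$-null functionals that this criterion requires.

\begin{proposition}\label{prop:negl}
\begin{abc}
\item Every $c_0$-singular seminorm is negligible.
\item If some bi-continuous seminorm is not negligible, then $c_0$ is
bi-complemented in $X$ and $B$ does not have the endpoint property.
\item If every $p\in\semis$ is negligible but the norm is not, then $\ell^\infty$
is bi-complemented in $X$.
\end{abc}
\end{proposition}

\begin{proof}
(a) Let $q$ be lower semicontinuous and not negligible, and take $g_n$, $x_n$ from
Lemma~\ref{lem:humps}. By the Hahn--Banach theorem there are linear functionals
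$\varphi_n$ with $|\varphi_n|\leq q$ and $\varphi_n(x_n)>\delta$. After passing
to a subsequence, $\sum_{m\neq n}|\varphi_n(x_m)|\leq\delta/2$ for all $n$. By
\eqref{eq:humps}, $J\alpha:=\sum_n\alpha_nx_n$ defines a bounded operator
$J:c_0\to X$. Choosing $n$ with $|\alpha_n|=\|\alpha\|_\infty$, we get
\[
q(J\alpha)\geq|\varphi_n(J\alpha)|\geq\tfrac\delta2\|\alpha\|_\infty .
\]
Hence $J$ is an isomorphic embedding, and $q$ is equivalent to the norm on its
range. So $q$ is not $c_0$-singular.

\medskip\noindent(b) Let $q$ be bi-continuous and not negligible, and take $g_n$,
$x_n$ from Lemma~\ref{lem:humps} and $\varphi_n$ with $|\varphi_n|\leq q$,
$\varphi_n(x_n)>\delta$. For fixed $h$ the operator $M_h:X_{-1}\to X$ is bounded,
so $q(M_hx_n)\to0$. Passing to a subsequence, we may assume that
$q(M_{1/n}x_n)<\delta/2$ for all $n$. Put
\[
\psi_n:=\varphi_n\circ(\Id-M_{1/n}).
\]
These functionals are uniformly bounded, and $|\psi_n(x_n)|>\delta/2$. For each
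$x\in X$ we have $|\psi_n(x)|\leq q(x-M_{1/n}x)\to0$. If $(y_j)$ is bi-null, then
so is $(y_j-M_{1/n_j}y_j)$ for every choice of indices $n_j$. Therefore
$\sup_n|\psi_n(y_j)|\to0$ as $j\to\infty$.

Pass to a further subsequence of the triples $(g_n,x_n,\psi_n)$ such that
$\sum_{m\neq n}|\psi_n(x_m)|\leq\delta/4$ for all $n$. Define $J:c_0\to X$ as in
(a), and let $P_0x:=(\psi_n(x)/\psi_n(x_n))_n$. By the preceding paragraph,
$P_0:X\to c_0$ is bi-continuous, and $\|P_0J-\Id\|\leq\frac12$. With
$P:=(P_0J)^{-1}P_0$ we see that $c_0$ is bi-complemented.

Suppose that $B$ has the endpoint property. For $\alpha\in\ell^\infty$ the
function $\sum_n\alpha_ng_n$ is bounded and $\tau$-continuous on $[0,t_0)$. So
$\widetilde J\alpha:=\Phi_{t_0}(\sum_n\alpha_ng_n)$ maps $\ell^\infty$ into $X$.
This operator is bounded into $X_{-1}$, hence into $X$ by the closed graph
theorem, and it extends $J$. Then $P\widetilde J$ is a bounded projection from
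$\ell^\infty$ onto $c_0$, contrary to Phillips' theorem.

\medskip\noindent(c) Apply Lemma~\ref{lem:humps} to the norm. Choose
$\varphi_n\in(X,\tau)'$ with $\|\varphi_n\|\leq1$ and $|\varphi_n(x_n)|>\delta$,
and pass to a subsequence such that
$\sum_{m\neq n}|\varphi_n(x_m)|\leq\delta/2$. For $\alpha\in\ell^\infty$ and
$p\in\semis$, formula \eqref{eq:split} gives
\[
p\Bigl(\sum_{n=l}^{m}\alpha_nx_n\Bigr)\leq\nu_p(t_0-a_l)\|\alpha\|_\infty,
\qquad l\leq m .
\]
The partial sums of $\sum_n\alpha_nx_n$ are thus $\tau$-Cauchy, and they are norm
bounded by \eqref{eq:humps}. Their $\tau$-limit $J\alpha$ satisfies
$\|J\alpha\|\leq\|V_{t_0}\|\|\alpha\|_\infty$ and
\[
p(J\alpha)\leq\sum_{n<l}|\alpha_n|\|x_n\|+\nu_p(t_0-a_l)\|\alpha\|_\infty
\quad\text{for every }l.
\]
Hence $J:\ell^\infty\to X$ is bi-continuous. So is the operator
$P_0:X\to\ell^\infty$ given by $P_0x:=(\varphi_n(x)/\varphi_n(x_n))_n$, and
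$\|P_0J-\Id\|\leq\frac12$. By the Neumann series, $(P_0J)^{-1}$ is bi-continuous,
and we may take $P:=(P_0J)^{-1}P_0$.
\end{proof}

\subsection{Proof of the theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:negl}(a) and (b), the seminorm $q:=q_1+q_2$ is
negligible. Let $0<s\leq t\leq t_0$ and $f\in\CT_t$. Since $(Vf)(0)=0$, we may
apply \eqref{eq:LY} to $((Vf)_{|[0,s]})^\sharp$. In view of \eqref{eq:delay} this
gives
\[
\|(V^{k+1}f)(s)\|\leq\theta\|Vf\|_\infty+\nu_q(t)\|f\|_\infty .
\]
Replacing $f$ by $V^nf$, we find that the numbers $d_n:=\|V_t^n\|$ satisfy
\[
d_{n+k+1}\leq\theta d_{n+1}+\nu_q(t)d_n,\qquad n\geq0.
\]
Let $\varrho>\theta^{1/k}$. For all sufficiently small $t$ we have
$\theta\varrho+\nu_q(t)\leq\varrho^{k+1}$. Induction then shows that
$d_n\leq\varrho^n\max_{j\leq k}\varrho^{-j}d_j$ for all $n$, so
$r(V_t)\leq\varrho$. This proves the bound on the spectral radii. Taking
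$\varrho<1$, we obtain the remaining assertions from
Proposition~\ref{prop:gen}.
\end{proof}

\begin{remark}\label{rem:sharp}
\begin{iiv}
\item By Lemma~\ref{lem:norms}, the theorem of Budde and Farkas is the case $k=1$,
$q_1=q_2=0$. More generally, if $r(V_{t_0})<1$, then \eqref{eq:LY} holds with
$q_1=q_2=0$ and some $k$. So, allowing $t_0$ to be decreased, the hypothesis of
Theorem~\ref{thm:main} is equivalent to $r(V_t)<1$ for some $t>0$.
\item The value $\theta=1$ cannot be allowed. On $\ell^\infty$ take $A=\diag(-n)$
and $B=\diag(n+\sqrt n)$. Then
\[
(\Phi_tf)_n=(n+\sqrt n)\int_0^t\ee^{-n(t-r)}f_n(r)\dd r ,
\]
which is a bounded sequence for every bounded, coordinatewise measurable $f$.
The operator $B$ is preadmissible by Proposition~\ref{prop:adm} below, and it has
the endpoint property. Inequality \eqref{eq:LY} holds with $k=1$, $\theta=1$ and
$q_2(x)=\sup_nn^{-1/2}|x_n|$. But $A_{-1}+B=\diag(\sqrt n)$, whose part in
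$\ell^\infty$ is not a generator. In particular, admissibility for bounded
measurable inputs does not imply generation in the bi-continuous setting.
\item The extra assumption for $q_2\neq0$ cannot be dropped. The example on $c_0$
in the proof of Theorem~\ref{thm:spaces} satisfies \eqref{eq:LY} with $k=1$,
$\theta=0$ and $q_2=2\|\cdot\|$.
\item For an individual $B$ the hypothesis is not necessary for generation. On
$\ell^\infty$, with $A=\diag(-n)$ and $B=2A_{-1}$, one has $r(V_t)=2$ for all
$t$, while $3A$ is a generator.
\end{iiv}
\end{remark}

\section{Preadmissible operators}\label{sec:adm}
We first give a criterion for preadmissibility. Its hypotheses are implied by
conditions (a) and (b) of \cite[Thm.~3.1]{BFDS}, whose proof also provides the
auxiliary functions $f_s$.

\begin{proposition}\label{prop:adm}
Let $B:X\to X_{-1}$ be bi-continuous and let $t_0>0$. Assume the following.
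\begin{abc}
\item $\Phi_{t_0}f\in X$ for all $f\in\CT_{t_0}$.
\item $\Phi_{t_0}f_n\to0$ in $\tau$ whenever $(f_n)$ is bounded in $\CT_{t_0}$ and
$\sup_rp(f_n(r))\to0$ for each $p\in\semis$.
\end{abc}
Then $B$ is preadmissible on $[0,t_0]$.
\end{proposition}

\begin{proof}
By the closed graph theorem, $\Phi_{t_0}:\CT_{t_0}\to X$ is bounded. For
$f\in\CT_{t_0}$ and $s\in[0,t_0]$ let $f_s(r):=f(\max\{0,r-t_0+s\})$. Then
\begin{equation}\label{eq:fs}
(Vf)(s)=\Phi_{t_0}f_s-(N(t_0)-N(s))Bf(0).
\end{equation}
So $Vf$ takes values in $X$, and its supremum norm is at most a constant times
$\|f\|_\infty$. If $s_n\to s$, then (b) applies to $f_{s_n}-f_s$, because $f$ is
uniformly $\tau$-continuous. Thus $Vf\in\CT_{t_0}$.

Now let $F\in\XX_{t_0}$, let $(x_n)$ be bi-null, and let $s_n\in[0,t_0]$ be
arbitrary. Condition (b) applies to the functions $(F(\cdot)x_n)_{s_n}$, and
$(F(0)x_n)$ is bi-null. By \eqref{eq:fs}, $(V_BF)(s_n)x_n\to0$ in $\tau$. Hence
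$V_BF$ is bi-equicontinuous.
\end{proof}

We can now decide on which spaces preadmissibility alone implies generation. The
counterexample in the proof is built on Kato's diagonal semigroup, see
\cite{JSW}.

\begin{theorem}\label{thm:spaces}
For a triple $(X,\|\cdot\|,\tau)$ satisfying Assumption~\ref{ass} the following
are equivalent.
\begin{iiv}
\item For every generator $A$ of a bi-continuous semigroup on $X$ and every
preadmissible $B$, the operator $(A_{-1}+B)_{|X}$ generates a bi-continuous
semigroup.
\item For all such $A$ and $B$ one has $\|V_t\|\to0$ as $t\to0$.
\item Neither $c_0$ nor $\ell^\infty$ is bi-complemented in $X$.
\end{iiv}
\end{theorem}

\begin{proof}
The implication (iii)$\Rightarrow$(ii) follows from
Proposition~\ref{prop:negl}(b) and (c), and (ii)$\Rightarrow$(i) follows from
Proposition~\ref{prop:gen}.

\medskip\noindent(i)$\Rightarrow$(iii) Suppose that $Z\in\{c_0,\ell^\infty\}$ is
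bi-complemented by means of $J$ and $P$. Then
\[
T(t):=\Id-JP+J\diag(\ee^{-nt})P
\]
is a bounded bi-continuous semigroup on $X$. Its generator satisfies
$AJe_n=-nJe_n$ and $R(1,A)=\Id-JP+J\diag(\frac1{1+n})P$. Take $\mu=1$ and
$B:=-2A_{-1}$. Then $RB=2(\Id-R(1,A))=J\diag(\frac{2n}{1+n})P$, so $B$ is
bi-continuous. For $f\in\CT_1$ put
\[
v_n:=2\int_0^1n\ee^{-n(1-r)}(Pf(r))_n\dd r,\qquad\text{so that}\qquad
|v_n|\leq2\sup_r|(Pf(r))_n| .
\]
The sequence $v$ is bounded. If $Z=c_0$, then $Pf([0,1])$ is norm compact in
$c_0$, and therefore $v\in c_0$. In both cases
$R\Phi_1f=J\diag(\frac1{1+n})v=RJv$, that is, $\Phi_1f=Jv\in X$. The estimate for
$v_n$ and the bi-continuity of $P$ and $J$ also give condition (b) of
Proposition~\ref{prop:adm}. So $B$ is preadmissible. But
$(A_{-1}+B)Je_n=nJe_n$ for all $n$, and a generator cannot have arbitrarily large
real eigenvalues.
\end{proof}

Let $\tau$ be the norm topology. Then $\ell^\infty$ is never bi-complemented,
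since $(Je_n)$ would be norm null. Moreover, (a) implies (b) in
Proposition~\ref{prop:adm}, and the norm is a bi-continuous seminorm. So
Theorems~\ref{thm:main} and~\ref{thm:spaces} specialize as follows.

\begin{corollary}\label{cor:C0}
Let $A$ generate a $C_0$-semigroup on $X$, and let $B\in\LLL(X,X_{-1})$ satisfy
$\Phi_{t_0}f\in X$ for all $f\in\mathrm{C}([0,t_0],X)$. Then $(A_{-1}+B)_{|X}$
generates a $C_0$-semigroup in each of the following cases.
\begin{abc}
\item $X$ contains no complemented copy of $c_0$.
\item $B$ has the endpoint property.
\item $\|\Phi_{t_0}f\|\leq\theta\|f\|_\infty+\sup_r\|Cf(r)\|$ for all continuous
$f$, where $\theta<1$ and $C$ is a bounded operator from $X$ to a Banach space
which is not bounded below on any copy of $c_0$.
\end{abc}
Conversely, if $X$ contains a complemented copy of $c_0$, then there is such a
pair $A$, $B$ for which $(A_{-1}+B)_{|X}$ is not a generator.
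\end{corollary}

Case (a) covers the spaces of \cite[Thm.~4.8]{PS}, all other spaces without a
copy of $c_0$, and all dual Banach spaces. Case (b) recovers the generation
result of \cite{APS}.

\section{Perturbations on spaces of bounded continuous functions}\label{sec:Cb}
Let $\Omega$ be a Polish space and $X=\BC(\Omega)$. Let $\tau$ be the compact-open
topology, given by the seminorms $p_K(u)=\sup_K|u|$. Then
$\CT_t=\BC([0,t]\times\Omega)$. Throughout this section $A$ generates a
bi-continuous semigroup on $X$, and $B:X\to X_{-1}$ is bi-continuous.

\subsection{Smallness outside a compact set}
On these spaces preadmissibility reduces to a range condition. Tightness has been
used in a similar way for semigroups by Farkas \cite{Fa2} and Kunze \cite{Kz}.

\begin{lemma}\label{lem:auto}
If $\Phi_{t_0}f\in\BC(\Omega)$ for all $f\in\CT_{t_0}$, then $B$ is preadmissible
on $[0,t_0]$.
\end{lemma}

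\begin{proof}
Write $\Phi=\Phi_{t_0}$ and $\Omega'=[0,t_0]\times\Omega$. Suppose that condition
(b) of Proposition~\ref{prop:adm} fails. Then there are $\delta>0$, a bi-null
sequence $(f_n)$ in $\BC(\Omega')$ and a convergent sequence $\xi_n\to\xi$ in
$\Omega$ with $|(\Phi f_n)(\xi_n)|>\delta$. Choose $h_n\in(0,\frac1n)$ such that
the functionals
\[
\kappa_n(f):=(M_{h_n}\Phi f)(\xi_n),\qquad f\in\BC(\Omega'),
\]
satisfy $|\kappa_n(f_n)|>\delta$. The operators $\Phi:\BC(\Omega')\to X_{-1}$ and
$M_{h_n}:X_{-1}\to X$ are bi-continuous. By Dini's theorem, the bounded
functional $\kappa_n$ therefore tends to $0$ along sequences that decrease
pointwise to $0$. Such a functional is given by a bounded Borel measure
\cite[Thm.~7.10.1]{Bo}.

For each $f$ we have $M_{h_n}\Phi f\to\Phi f$ uniformly on compact sets, and so
$\kappa_n(f)\to(\Phi f)(\xi)$. A sequence of bounded signed measures on a Polish
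space whose integrals against every bounded continuous function converge is
bounded in variation and uniformly tight \cite[Thm.~8.6.2, Cor.~8.6.3]{Bo}. In
the complex case we apply this to real and imaginary parts. It follows that
$\kappa_n(f_n)\to0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:Cb}
Let $t_0>0$ and $\theta_0\geq0$, and let $K\subseteq\Omega$ be compact. Assume the
following.
\begin{abc}
\item $\Phi_{t_0}f\in\BC(\Omega)$ for every $f\in\BC([0,t_0)\times\Omega)$.
\item $\|\Phi_{t_0}f\|\leq\theta_0\|f\|_\infty$ for every $f\in\CT_{t_0}$ that
vanishes on $[0,t_0]\times K$.
\end{abc}
Then $(A_{-1}+BL)_{|X}$ generates a bi-continuous semigroup for every
bi-continuous operator $L$ on $X$ with $\theta_0\|L\|<1$. In particular,
$(A_{-1}+B)_{|X}$ is a generator if $\theta_0<1$.
\end{theorem}

\begin{proof}
The operator $BL$ also satisfies (a). So it has the endpoint property, and both
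$B$ and $BL$ are preadmissible by Lemma~\ref{lem:auto}. Let $g\in\CT_{t_0}$ and
$m:=\sup_rp_K(g(r))$. Let $g_1$ be the composition of $g$ with the radial
retraction of the scalars onto $\{|z|\leq m\}$. Then $\|g_1\|_\infty\leq m$ and
$\|g-g_1\|_\infty\leq\|g\|_\infty$, and $g-g_1$ vanishes on $[0,t_0]\times K$.
Consequently
\[
\|\Phi_{t_0}g\|\leq\theta_0\|g\|_\infty+\|\Phi_{t_0}\|\sup_rp_K(g(r)).
\]
For $g=Lf(\cdot)$ this is inequality \eqref{eq:LY} for $BL$, with $k=1$,
$\theta=\theta_0\|L\|$, $q_1=0$ and $q_2=\|\Phi_{t_0}\|\,p_K\circ L$. Now
Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Positive perturbations and the exact threshold}
Assume now that the semigroup is positive. Assume also that, for some
$\lambda_0>\max\{0,\omega_0(T)\}$, the operators $H(\lambda):=R(\lambda,A_{-1})B$
are positive for all $\lambda\geq\lambda_0$. By the resolvent identity,
$H(\lambda)$ decreases as $\lambda$ increases. Define
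\[
\eta:=\inf_{\lambda\geq\lambda_0}\ \inf_{K\text{ compact}}\
\sup\{\|H(\lambda)u\|:\ u\in\BC(\Omega),\ 0\leq u\leq1,\ u_{|K}=0\}.
\]
Clearly $\eta\leq\|H(\lambda)\|$. On $\BC(\Omega)$, part (a) below with $L=\Id$
therefore weakens the hypothesis of \cite[Thm.~3.3]{Bu}. The approximation by
step functions in its proof follows \cite{BJVW,Bu}. No admissibility is assumed.

\begin{theorem}\label{thm:pos}
\begin{abc}
\item If $L$ is a bi-continuous operator on $X$ with $\eta\|L\|<1$, then
$(A_{-1}+BL)_{|X}$ generates a bi-continuous semigroup.
\item Let $\Omega$ be locally compact, and let $c>0$ satisfy $\eta c>1$. Then there
is a bi-continuous operator $L$ on $X$ with $\|L\|\leq c$ such that
$(A_{-1}+BL)_{|X}$ has arbitrarily large real eigenvalues, and so is not a
generator.
\end{abc}
\end{theorem}

\begin{proof}
(a) Let $u\geq0$, $0\leq s\leq t$ and $\lambda,\lambda'\geq\lambda_0$. With
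$z:=\lambda'H(\lambda')u\geq0$ we have
\[
0\leq\lambda'R(\lambda',A)(N(t)-N(s))Bu=\int_s^tT(r)z\dd r
\leq\ee^{\lambda t}R(\lambda,A)z
=\ee^{\lambda t}\lambda'R(\lambda',A)H(\lambda)u .
\]
Letting $\lambda'\to\infty$ we obtain
\begin{equation}\label{eq:pos}
0\leq(N(t)-N(s))B\leq\ee^{\lambda t}H(\lambda).
\end{equation}
Hence $\Phi_t$ maps $X$-valued step functions into $X$, and it is positive on
them.

Let $f\in\BC([0,t)\times\Omega)$ with $\|f\|_\infty\leq1$. Let $f_n$ be the step
function with value $f(\frac{jt}n)$ on $[\frac{jt}n,\frac{(j+1)t}n)$, for
$0\leq j<n$. Then $\Phi_tf_n\to\Phi_tf$ in $\tau_{-1}$, and
$|\Phi_tf_n|\leq N(t)B\one$. For $0<\varepsilon<t$ put
$u_{nm}:=\max_{r\leq t-\varepsilon}|f_n(r)-f_m(r)|$. This is a pointwise maximum
of finitely many continuous functions, and it bi-converges to $0$ as
$n,m\to\infty$. By positivity,
\[
|\Phi_tf_n-\Phi_tf_m|\leq N(t)Bu_{nm}+2N(\varepsilon)B\one .
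\]
The operator $N(t)B$ is bi-continuous, and $N(\varepsilon)B\one\to0$ in $\tau$ as
$\varepsilon\to0$. So $(\Phi_tf_n)$ is a bounded $\tau$-Cauchy sequence. Its limit
must be $\Phi_tf$, which proves condition (a) of Theorem~\ref{thm:Cb} for every
$t>0$.

Suppose in addition that $f$ vanishes on $[0,t)\times K$. Then
$u:=\max_{j<n}|f(\frac{jt}n)|$ vanishes on $K$ and satisfies $0\leq u\leq1$. By
\eqref{eq:pos},
\[
|\Phi_tf_n|\leq N(t)Bu\leq\ee^{\lambda t}H(\lambda)u .
\]
Choosing first $\lambda$ and $K$, and then $t$ small, we obtain condition (b) of
Theorem~\ref{thm:Cb} for any given $\theta_0>\eta$. That theorem gives the
assertion.

\medskip\noindent(b) Choose $\eta'\in(0,\eta)$ and $\varepsilon\in(0,1)$ with
$c\eta'(1-\varepsilon)\geq1$. Let $\lambda_n:=\lambda_0+n$, and let $(K_n)$ be an
increasing sequence of compact sets whose interiors cover $\Omega$. We construct
recursively compactly supported functions $u_n\in X$ and points $\xi_n\in\Omega$
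such that $0\leq u_n\leq1$, $u_n$ vanishes on $K_n$ and on the supports of
$u_1,\dots,u_{n-1}$, and
\[
x_n:=H(\lambda_n)u_n\quad\text{satisfies}\quad x_n(\xi_n)>\eta' .
\]
The definition of $\eta$ provides such a function, except that its support need
not be compact. Since $H(\lambda_n)$ is bi-continuous, the strict inequality
survives multiplication by a suitable cut-off function.

Since $\sum_mu_m\leq\one$, we have $\sum_mx_m(\xi_n)\leq\|H(\lambda_0)\one\|$ for
all $n$. By Rosenthal's lemma we may pass to a subsequence for which
$\sum_{m\neq n}x_m(\xi_n)\leq\varepsilon\eta'$ for all $n$. Define
\[
J\alpha:=\sum_n\alpha_nu_n,\qquad
P_0x:=\Bigl(\frac{x(\xi_n)}{x_n(\xi_n)}\Bigr)_n,\qquad
G\alpha:=\Bigl(\sum_m\frac{x_m(\xi_n)}{x_n(\xi_n)}\,\alpha_m\Bigr)_n
\]
for $\alpha\in\ell^\infty$ and $x\in X$. The first sum is locally finite, and all
three operators are bi-continuous. Moreover, $\|J\|\leq1$,
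$\|P_0\|\leq1/\eta'$ and $\|G-\Id\|\leq\varepsilon$. By the Neumann series,
$L:=JG^{-1}P_0$ is bi-continuous, and $\|L\|\leq c$. From $P_0x_m=Ge_m$ we get
$Lx_m=u_m$. Therefore
\[
(\lambda_m-A_{-1})x_m=Bu_m=BLx_m ,
\]
and every $\lambda_m$ of the subsequence is an eigenvalue of
$(A_{-1}+BL)_{|X}$.
\end{proof}

We make no claim of exactness for non-positive $B$, or for spaces $\Omega$ that
are not locally compact.

\subsection{The translation semigroup}
Let $T(t)u=u(\cdot+t)$ on $\BC(\RR)$. By \cite{BFext}, $X_{-1}$ is the space of
distributions $h-h'$ with $h\in\BC(\RR)$. On it $T_{-1}(t)$ acts by translation,
and $A_{-1}$ is the distributional derivative. Let $g$ be a locally finite,
scalar-valued Borel measure on $\RR$ without atoms such that
$\sup_x|g|([x,x+1])<\infty$. Let $\Lambda$ be a bi-continuous operator on
$\BC(\RR)$. Put
\[
g_*:=\lim_{t\to0}\sup_{x\in\RR}|g|([x,x+t]),\qquad
\Lambda_*:=\inf_{K\text{ compact}}\sup\{\|\Lambda u\|:\|u\|\leq1,\ u_{|K}=0\}.
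\]

\begin{corollary}\label{cor:trans}
If $g_*\Lambda_*<1$, then the operator
\[
Cu=u'+(\Lambda u)g,\qquad D(C)=\{u\in\BC(\RR):u'+(\Lambda u)g\in\BC(\RR)\},
\]
generates a bi-continuous semigroup on $\BC(\RR)$.
\end{corollary}

\begin{proof}
Let $Bu:=(\Lambda u)g$. The function
$h(x):=\int_{[x,\infty)}\ee^{x-y}(\Lambda u)(y)\dd g(y)$ is bounded and
continuous, and $h-h'=Bu$. Dominated convergence shows that $B:X\to X_{-1}$ is
bi-continuous. Let $f\in\BC([0,t)\times\RR)$. Pairing with test functions is
$\tau_{-1}$-continuous, so Fubini's theorem gives
\[
(\Phi_tf)(x)=\int_{(x,x+t]}\bigl(\Lambda f(x+t-y)\bigr)(y)\dd g(y).
\]
Since $g$ has no atoms, this is continuous in $x$ by dominated convergence. It is
bounded by $\sup_x|g|([x,x+t])\cdot\sup_r\|\Lambda f(r)\|$. For small $t$ and
large $K$, Theorem~\ref{thm:Cb} thus applies with $\theta_0<1$.
\end{proof}

For $\Lambda u=(\int u\dd m)\one$, with $m$ a bounded measure, and for
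$\Lambda u=u\circ\sin$, we have $\Lambda_*=0$. In these cases there is no
restriction on the size of $g$. The first $\Lambda$, with a bounded function $g$,
is the example in \cite[Sect.~4]{BFDS}. Now let $g$ have the density
$c\sum_{n\geq1}n\one_{[n,n+1/n]}$ with $c>0$, and let $\Lambda\one=\one$. Then
$\|V_t\|\geq c$ for every $t>0$, and $\|R(\lambda,A_{-1})B\|\geq c$ for every
$\lambda>0$. For $c\geq1$ the theorems of \cite{BFDS,Bu} therefore do not apply to
this perturbation.

\section{Semigroups on spaces of operators}\label{sec:LE}
Let $E$ be a Banach space and $X=\LLL(E)$, with the strong operator topology as
$\tau$. Here finite rank operators take over the role of compact sets. The next
result applies to every bi-continuous semigroup on $\LLL(E)$, and in particular
to implemented ones.

\begin{corollary}
Suppose that $E$ contains no copy of $c_0$. Let $\mathcal G$ generate a
bi-continuous semigroup on $\LLL(E)$, and let $\mathcal K$ be preadmissible on
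$[0,t_0]$. Assume that there are $\theta<1$ and a finite rank operator
$Q\in\LLL(E)$ such that
\[
\bigl\|\Phi_{t_0}\bigl(f(\cdot)(\Id-Q)\bigr)\bigr\|\leq\theta\|f\|_\infty,
\qquad f\in\CT_{t_0}.
\]
Then $(\mathcal G_{-1}+\mathcal K)_{|\LLL(E)}$ generates a bi-continuous
semigroup.
\end{corollary}

\begin{proof}
Writing $f=f(\Id-Q)+fQ$, we obtain \eqref{eq:LY} with $k=1$, $q_2=0$ and
$q_1(S)=\|V_{t_0}\|\|SQ\|$. Let $z_1,\dots,z_d$ be a basis of the range of $Q$.
The seminorm $S\mapsto\|SQ\|$ is equivalent to $S\mapsto\sum_i\|Sz_i\|$. It is
therefore bi-continuous, and it is $c_0$-singular because $E^d$ contains no copy
of $c_0$. Now apply Theorem~\ref{thm:main}.
\end{proof}

As an example, take $E=\ell^2$ and the left implemented semigroup
$S\mapsto\diag(\ee^{-nt})S$. Its extrapolation space is $\LLL(E,E_{-1})$ with the
strong operator topology \cite{BFext}. Let $(h_n)$ be a bounded sequence in
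$\ell^2$, and put $\mathcal KS:=\diag(n\langle Se_1,h_n\rangle)$. Then
\[
\Phi_tf=\diag\Bigl(\int_0^tn\ee^{-n(t-r)}\langle f(r)e_1,h_n\rangle\dd r\Bigr),
\qquad\|\Phi_tf\|\leq\sup_n\|h_n\|\,\sup_r\|f(r)e_1\| .
\]
By Proposition~\ref{prop:adm}, $\mathcal K$ is preadmissible. The corollary
applies with $\theta=0$ and with $Q$ the orthogonal projection onto the span of
$e_1$. On the other hand, constant inputs show that
$\|V_t\|\geq\limsup_n\|h_n\|$ for all $t>0$, and this number can be arbitrarily
large.

\begin{thebibliography}{99}

\bibitem{AK} F.~Albiac and N.~J. Kalton, \emph{Topics in Banach Space Theory},
Springer, New York, 2006.

\bibitem{APS} S.~Arora, P.~Preu{\ss}ler and F.~L. Schwenninger, \emph{ISS and
integral ISS coincide for linear systems with bounded inputs}, preprint (2026),
arXiv:2609.40348.

\bibitem{Ba} J.-B. Baillon, \emph{Caract\`ere born\'e de certains g\'en\'erateurs
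de semi-groupes lin\'eaires dans les espaces de Banach}, C. R. Acad. Sci. Paris
\textbf{290} (1980), 757--760.

\bibitem{BJVW} A.~B\'atkai, B.~Jacob, J.~Voigt and J.~Wintermayr,
\emph{Perturbations of positive semigroups on AM-spaces}, Semigroup Forum
\textbf{96} (2018), 333--347.

\bibitem{Bo} V.~I. Bogachev, \emph{Measure Theory}, Vol.~II, Springer, Berlin,
2007.

\bibitem{Bu} C.~Budde, \emph{Positive Desch--Schappacher perturbations of
bi-continuous semigroups on AM-spaces}, arXiv:2005.11173.

\bibitem{BFext} C.~Budde and B.~Farkas, \emph{Intermediate and extrapolated spaces
for bi-continuous operator semigroups}, J. Evol. Equ. \textbf{19} (2019),
321--359.

\bibitem{BFDS} C.~Budde and B.~Farkas, \emph{A Desch--Schappacher perturbation
theorem for bi-continuous semigroups}, Math. Nachr. \textbf{293} (2020),
1053--1073. Numbers refer to the 2018 preprint, arXiv:1811.08455.

\bibitem{CM} P.~Cembranos and J.~Mendoza, \emph{Banach Spaces of Vector-Valued
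Functions}, Lecture Notes in Math. 1676, Springer, Berlin, 1997.

\bibitem{DS} W.~Desch and W.~Schappacher, \emph{Some generation results for
perturbed semigroups}, in: Semigroup Theory and Applications, Marcel Dekker, New
York, 1989, 125--152.

\bibitem{DU} J.~Diestel and J.~J. Uhl, \emph{Vector Measures}, Amer. Math. Soc.,
Providence, 1977.

\bibitem{EG} B.~Eberhardt and G.~Greiner, \emph{Baillon's theorem on maximal
regularity}, Acta Appl. Math. \textbf{27} (1992), 47--54.

\bibitem{EN} K.-J. Engel and R.~Nagel, \emph{One-Parameter Semigroups for Linear
Evolution Equations}, Springer, New York, 2000.

\bibitem{Fa} B.~Farkas, \emph{Perturbations of bi-continuous semigroups}, Studia
Math. \textbf{161} (2004), 147--161.

\bibitem{Fa2} B.~Farkas, \emph{Adjoint bi-continuous semigroups and semigroups on
the space of measures}, Czechoslovak Math. J. \textbf{61} (2011), 309--322.

\bibitem{He} H.~Hennion, \emph{Sur un th\'eor\`eme spectral et son application aux
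noyaux lipchitziens}, Proc. Amer. Math. Soc. \textbf{118} (1993), 627--634.

\bibitem{JSW} B.~Jacob, F.~L. Schwenninger and J.~Wintermayr, \emph{A refinement
of Baillon's theorem on maximal regularity}, Studia Math. \textbf{263} (2022),
141--158.

\bibitem{JWW} B.~Jacob, S.-A. Wegner and J.~Wintermayr, \emph{Desch--Schappacher
perturbation of one-parameter semigroups on locally convex spaces}, Math. Nachr.
\textbf{288} (2015), 925--935.

\bibitem{KS} K.~Kruse and F.~L. Schwenninger, \emph{Continuous maximal regularity
in locally convex spaces}, arXiv:2408.11437.

\bibitem{Ku} F.~K\"uhnemund, \emph{A Hille--Yosida theorem for bi-continuous
semigroups}, Semigroup Forum \textbf{67} (2003), 205--225.

\bibitem{Kz} M.~Kunze, \emph{Continuity and equicontinuity of transition
semigroups}, arXiv:0903.1001.

\bibitem{PS} P.~Preu{\ss}ler and F.~L. Schwenninger, \emph{Implications of
structured continuous maximal regularity}, preprint (2026), arXiv:2605.12121.

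\end{thebibliography}
\end{document}
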